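\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,dsfont,fullpage}
\usepackage[square,numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\I{\mathcal{I}}
\def\1{\mathds{1}}
\newcommand{\ov}[2]{\left\langle #1,#2\right\rangle}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Necessary and sufficient conditions for the ergodicity of Markov chains in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Markov chains on a Polish space driven by a stationary environment. Under a drift condition with random coefficients, \citet{Truquet} obtained a unique stationary solution, ergodic if the environment is, assuming logarithmic moments and that all level sets of the drift function are small. We find the exact condition: one level set is enough, provided that its radius exceeds, at some time, the perpetuity built from the drift coefficients. No moment is needed, and there is a counterexample whenever the condition fails. We then drop the geometric drift and characterize the chains that converge in total variation from every initial state, conditionally on the environment. They are exactly the aperiodic chains satisfying a criterion of Foster type. Without aperiodicity, this criterion is equivalent to a decomposition into finitely many phases, whose number we identify. The results are applied to threshold models with unit roots and to functional coefficient models.
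\end{abstract}

\section{Introduction}
Consider a family $(P_x)_{x\in F}$ of Markov kernels on $E$, where $E$ and $F$ are Polish spaces, and an $F$-valued process $X=(X_t)_{t\in\Z}$. A process $(Y_t)_{t\in\Z}$ is a Markov chain in the random environment $X$ (MCRE) if
\begin{equation}\label{model}
\P\left(Y_t\in A\vert X,Y_{t-1},Y_{t-2},\ldots\right)=P_{X_{t-1}}(Y_{t-1},A),\quad t\in\Z,\ A\in\mathcal{B}(E).
\end{equation}
Nonlinear autoregressions with strictly exogenous covariates are of this form. We ask when (\ref{model}) has a stationary solution $((Y_t,X_t))_{t\in\Z}$, when it is unique and ergodic, and when the chain approaches it from every initial state.

Countable state spaces are treated by \citet{Cogburn} and \citet{Orey}, and Doeblin type conditions by \citet{Kifer} and \citet{Hafouta}. Criteria based on renovating events are due to \citet{BF}. With drift and small set conditions, \citet{GR1} and \citet{LR} prove convergence of the marginal laws under moment assumptions on the coefficients. \citet{Truquet} proves existence, uniqueness and ergodicity under logarithmic moments, but needs every level set of the drift function to be small. That paper points out that a single large level set would do, without identifying it, and leaves aside the law of large numbers from a given initial state. \citet{LT} describe its theorem as the strongest known result on stationary solutions. They add forward coupling and mixing rates under moment and mixing assumptions; see also \citet{LRT}. In another direction, \citet{GR2} replace the drift by a tightness assumption, and require a minorization on each set of an exhausting sequence. Finally, when a stationary solution is given, \citet{vH} characterizes the merging of almost all pairs of initial states.

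We prove two theorems, in which the environment is only assumed to be stationary. Theorem \ref{main} is the optimal form of the main theorem of \citet{Truquet}. Given the environment, the drift coefficients and the radius of the small set, it states a necessary and sufficient condition for all chains with these data to have a unique stationary solution. It also gives exponential convergence and, in an ergodic environment, the strong law of large numbers from every initial state. Theorem \ref{general} concerns an individual chain and assumes no geometric drift. Together with Corollary \ref{harris}, it extends to random environments Foster's criterion, its converse, and the ergodic theorem for positive Harris chains \citep[Chapters 11 and 13]{MT}. We do not address rates for the unconditional laws, which are the subject of \citep{LR,LT,LRT}.

Section \ref{S2} contains the result under a geometric drift and Section \ref{S3} the general characterization. Two autoregressive models are discussed in Section \ref{S4}. The proofs are in Section \ref{S5}, except for one lemma which is proved in the Appendix.

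\section{Assumptions and sharp ergodicity result}\label{S2}
The mappings $(x,y)\mapsto P_x(y,A)$ are assumed measurable. We realize $X$ on $\Omega=F^{\Z}$, with law $\P$, shift $\theta$ and invariant sigma-field $\I$, and we write
$$P^n_\omega=P_{\omega_0}P_{\omega_1}\cdots P_{\omega_{n-1}},\qquad d_{TV}(\mu,\mu')=\sup_A\vert\mu(A)-\mu'(A)\vert.$$
A random probability measure is a Markov kernel $\omega\mapsto\pi_\omega$ from $\Omega$ to $E$. It is \emph{randomly invariant} if $\pi_\omega P_{\omega_0}=\pi_{\theta\omega}$ a.s. Such measures correspond to the stationary solutions, $\pi$ being the conditional law of $Y_0$ given $X$ (Lemma \ref{basic}). Uniqueness of a solution always means uniqueness in law.

Let $(Y^y_t)_{t\geq0}$ be the chain started from $y$. We say that \emph{the strong law holds from every initial state} if, for each measurable $\psi:(E\times F)^{\N}\to\R$ which is integrable under the stationary solution, for almost all $\omega$ and all $y\in E$,
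$$\frac1n\sum_{t=0}^{n-1}\psi\left((Y^y_{t+i},X_{t+i})_{i\geq0}\right)\longrightarrow\E\,\psi\left((Y_i,X_i)_{i\geq 0}\right)\quad\mbox{a.s. given }X=\omega.$$
Our assumptions are the following, all the functions being measurable.
\begin{description}
\item[A1] $X$ is stationary.
\item[A2] There are $V:E\to[0,\infty)$, $\lambda:F\to[0,\infty)$ and $b:F\to(0,\infty)$ with $P_xV\leq\lambda(x)V+b(x)$ for all $x\in F$.
\item[A3] There are $R:F\to[0,\infty)$, $\eta:F\to(0,1]$ and a Markov kernel $\nu$ from $F$ to $E$ such that $P_x(y,\cdot)\geq\eta(x)\nu(x,\cdot)$ whenever $V(y)<R(x)$.
\item[A4] Almost surely, $W_t<R(X_t)$ for at least one $t\in\Z$, where
$$W_t=\sum_{k\geq1}b(X_{t-k})\prod_{j=1}^{k-1}\lambda(X_{t-j})\in(0,\infty].$$
\end{description}
Nothing is required in {\bf A3} at the points where $R(x)=0$. If $X$ is ergodic, {\bf A4} reads $\P(W_0<R(X_0))>0$. Note that $W_{t+1}=\lambda(X_t)W_t+b(X_t)$.

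\begin{theo}\label{main}
Suppose that {\bf A1} holds.
\begin{enumerate}
\item Under {\bf A2--A4}, (\ref{model}) has a unique stationary solution. The associated measure $\pi_\omega$ depends only on $(\omega_t)_{t<0}$ and satisfies $\pi_\omega V\leq W_0<\infty$ a.s. There are random variables $H<\infty$ and $\kappa<1$ such that, almost surely, for all $y\in E$ and $n\geq0$,
\begin{align}
d_{TV}\left(\delta_yP^n_\omega,\pi_{\theta^n\omega}\right)&\leq H\kappa^n\left(3+V(y)/W_0\right),\label{fw}\\
d_{TV}\left(\delta_yP^n_{\theta^{-n}\omega},\pi_\omega\right)&\leq H\kappa^n\left(3+V(y)/W_{-n}\right).\label{bw}
\end{align}
If $X$ is ergodic, then $\kappa$ is constant, the solution is ergodic and the strong law holds from every initial state.
\item Conversely, let $X,\lambda,b,R$ be any data for which {\bf A4} fails. Then there are kernels on $[0,\infty)\times\{1,2\}$ which satisfy {\bf A2--A3} with these $\lambda,b,R$, and for which (\ref{model}) has either no stationary solution or more than one.
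\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item Suppose that all level sets of $V$ are small. Taking $(X_{t-j})_{j\geq0}$ as the environment, we may choose $R=\lfloor W_0\rfloor+1$ when $W_0$ is finite. The only remaining requirement is then $W_0<\infty$ a.s. The assumptions of \citet{Truquet} include $\E\log^+b(X_0)<\infty$ and $\limsup_n\prod_{i=1}^n\lambda(X_{-i})^{1/n}<1$, which give $W_0<\infty$ by the root test, after replacing $b$ by $b\vee1$. Theorem 1 of that paper is thus a special case.
\item If $W_0<\infty$ a.s. and $R>0$, then {\bf A4} holds as soon as
\begin{equation}\label{explicit}
\prod_{t=0}^{n-1}\left(\lambda(X_t)+b(X_t)/R(X_t)\right)\longrightarrow0\quad\mbox{a.s.}
\end{equation}
Indeed, where {\bf A4} fails, $W_n/W_0$ is at most this product, and a positive stationary sequence tends to $0$ with probability zero. For ergodic $X$, it is enough that $\E\log(\lambda(X_0)+b(X_0)/R(X_0))<0$.

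\citet{LR} assume $b\geq1$, $\overline\gamma:=\limsup_n\E^{1/n}[b(X_0)\prod_{t=1}^n\lambda(X_t)]<1$ and $R=2b/(\epsilon\lambda)$ with $(1+\epsilon)^2\overline\gamma<1$. Then $W_0<\infty$, and the product in (\ref{explicit}) has exponentially small expectation. Theorem \ref{main} therefore applies in their setting too, without their additional condition on $\eta$.
\item If $X$ is i.i.d. and $W_0<\infty$ a.s., then {\bf A4} holds as soon as, for some $w>0$,
$$\P\left(R(X_0)>w\right)>0\quad\mbox{and}\quad\P\left(\lambda(X_0)w+b(X_0)<w\right)>0.$$
To see this, choose $w'<w$ and $\ell<1$ such that $\{\lambda w'+b\leq w',\ \lambda\leq\ell\}$ has positive probability. If $X_{-n},\ldots,X_{-1}$ lie in this set, then $W_0\leq w'+\ell^nW_{-n}$. Hence $\P(W_0<w)>0$, and $W_0$ is independent of $X_0$.

For instance, let $Y_t=\phi(X_{t-1},Y_{t-1})+\varepsilon_t$ with $\vert\phi(x,y)\vert\leq\lambda(x)\vert y\vert$ and a noise uniform on $[-1,1]$. Large level sets need not be small here. Still, if $X$ is i.i.d., $\E\log\lambda(X_0)<0$ and $\P(\lambda(X_0)\leq\ell)>0$ for some $\ell<2/3$, the theorem applies with $V(y)=\vert y\vert$, $b=1/2$ and $R=\frac32\1_{\{\lambda\leq\ell\}}$.
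\item Suppose that {\bf A2--A4} hold for the $p$-step kernels, in the environment formed by blocks of length $p$. We get a unique $\pi$ with $\pi_\omega P^p_\omega=\pi_{\theta^p\omega}$. Since $\omega\mapsto\pi_{\theta^{-1}\omega}P_{\omega_{-1}}$ has the same property, $\pi$ is the unique randomly invariant measure. With Lemma \ref{basic}, this also extends Theorem 2 of \citet{Truquet}.
\end{enumerate}

\section{Extension to general chains}\label{S3}
We now drop {\bf A2--A4}. The \emph{overlap} of two finite measures is the mass of their infimum,
$$\ov{\mu}{\mu'}=(\mu\wedge\mu')(E)=\inf_A\left\{\mu(A)+\mu'(A^c)\right\}.$$
For probability measures it equals $1-d_{TV}(\mu,\mu')$. A measurable set $C\subset\Omega\times E$, with sections $C_\omega$, is called \emph{quasi-small} if there are measurable $m:\Omega\to\N$, $\eta:\Omega\to(0,1]$ and a random probability measure $\nu$ such that
$$\ov{\delta_yP^{m(\omega)}_\omega}{\nu_\omega}\geq\eta(\omega),\qquad(\omega,y)\in C.$$
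This is weaker than a minorization $\delta_yP_\omega^{m(\omega)}\geq\eta(\omega)\nu_\omega$. Consider the following conditions.
\begin{description}
\item[B1] (Overlap.) There are a random probability measure $\nu$ and an $\I$-measurable $c>0$ such that, for almost all $\omega$ and all $y\in E$,
\begin{equation}\label{over}
\liminf_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\ov{\delta_yP^k_\omega}{\nu_{\theta^k\omega}}\geq c(\omega).
\end{equation}
\item[B2] (Drift.) There are a quasi-small set $C$, a measurable $V:\Omega\times E\to[0,\infty]$ and integrable random variables $g$ and $b\geq0$, with $\E[g\vert\I]>0$ a.s., such that for almost all $\omega$,
\begin{equation}\label{foster}
P_{\omega_0}V_{\theta\omega}\leq V_\omega-g(\omega)+b(\omega)\1_{C_\omega}
\end{equation}
and $P^n_\omega(y,\{V_{\theta^n\omega}<\infty\})\to1$ for all $y\in E$.
\item[B3] (Phases.) There are an $\I$-measurable positive integer $N$, random probability measures $\pi^1,\ldots,\pi^N$ and a random permutation $\sigma_\omega$ of $\{1,\ldots,N\}$ with the following properties for almost all $\omega$. The $\pi^j_\omega$ are mutually singular, $\pi^j_\omega P_{\omega_0}=\pi^{\sigma_\omega(j)}_{\theta\omega}$, and for each $y\in E$ there is a probability vector $h(\omega,y)$ such that
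$$d_{TV}\Big(\delta_yP^n_\omega,\ \sum_{j=1}^Nh_j(\omega,y)\,\pi^j_\omega P^n_\omega\Big)\longrightarrow0.$$
\item[B4] (Aperiodicity.) For almost all $\omega$ and all $y,y'\in E$, there is an $n$ such that $\delta_yP^n_\omega$ and $\delta_{y'}P^n_\omega$ are not mutually singular.
\end{description}

\begin{theo}\label{general}
Under {\bf A1}, the conditions {\bf B1}, {\bf B2} and {\bf B3} are equivalent. When they hold, the following statements are valid.
\begin{enumerate}
\item The largest possible $c$ in {\bf B1} is $1/N$. In {\bf B2} one can take $g=1$ and $b=2$.
\item The randomly invariant probability measures are exactly the mixtures $\sum_jw_j(\omega)\pi^j_\omega$ whose weights satisfy $w_{\sigma_\omega(j)}(\theta\omega)=w_j(\omega)$ a.s. In particular, a stationary solution exists.
\item If $X$ is ergodic, then $N$ is constant and the laws of the stationary solutions form a simplex with at most $N$ vertices. The solution is unique if and only if $T(\omega,j)=(\theta\omega,\sigma_\omega(j))$ is ergodic for the product of $\P$ and the uniform law. In that case the solution is ergodic and the strong law holds from every initial state.
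\end{enumerate}
\end{theo}

\begin{cor}\label{harris}
Under {\bf A1}, the following are equivalent.
\begin{enumerate}
\item There is a randomly invariant $\pi$ such that, for almost all $\omega$ and all $y\in E$,
\begin{equation}\label{conv}
d_{TV}\left(\delta_yP^n_\omega,\pi_{\theta^n\omega}\right)\longrightarrow0.
\end{equation}
\item {\bf B1} holds with $c>1/2$ a.s.
\item {\bf B2} and {\bf B4} hold.
\end{enumerate}
The stationary solution is then unique and $\pi_\omega$ depends only on $(\omega_t)_{t<0}$. If $X$ is ergodic, so is the solution, and the strong law holds from every initial state.
\end{cor}

For existence alone, one initial distribution is enough.

\begin{prop}\label{exist}
Let $X$ be stationary and ergodic. A stationary solution exists if and only if there are random probability measures $\mu$ and $\nu$ with
$\limsup_n n^{-1}\sum_{k=0}^{n-1}\E\ov{\mu_\omega P^k_\omega}{\nu_{\theta^k\omega}}>0$.
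\end{prop}

\paragraph{Notes}
\begin{enumerate}
\item The last requirement in {\bf B2} is automatic for finite $V$. Infinite values are allowed because, even without an environment, a positive Harris chain may have infinite mean hitting times from some states. No integrability is required of $V$, $m$ or $1/\eta$.
\item A drift in $k$ steps is sufficient. Suppose that (\ref{foster}) holds with $P^k_\omega V_{\theta^k\omega}$ on the left. Then $\sum_{i=0}^{k-1}P^i_\omega V_{\theta^i\omega}$, if finite, satisfies {\bf B2}. Ergodicity of $\theta^k$ plays no role.
\item Let $X$ be i.i.d. uniform on $\{0,1\}$ and $Y_t=Y_{t-1}+X_{t-1}$ modulo $2$. Then $N=2$, and the stationary solution is unique and ergodic, but (\ref{conv}) fails. So uniqueness does not force $N=1$, and the constant $1/2$ in Corollary \ref{harris} is optimal.
\item The tightness and minorization assumptions of \citet{GR2} give a probability measure $\nu$ with $\inf_{k\geq1}\E\ov{\mu_\omega P^k_\omega}{\nu}>0$, which is a special case of the condition in Proposition \ref{exist}. Existence criteria for densities with respect to a fixed reference measure are given by \citet{NT}.
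\item Condition {\bf B3} is a form of the asymptotic periodicity of \citet{KL}, which \citet{NNT} consider for cocycles of operators on $L^1$. For countable state spaces, convergence on equivalence classes of states goes back to \citet{Cogburn2}.
\end{enumerate}

\section{Examples of autoregressive processes}\label{S4}
In this section $X$ is stationary and ergodic. The noise $(\varepsilon_t)_{t\in\Z}$ is real, i.i.d., independent of $X$, and has a density $f$ on which no lower bound is imposed.

\subsection{Threshold process with unit roots}
For measurable $b_1,b_2,r:F\to\R$, consider
\begin{equation}\label{tar}
Y_t=Y_{t-1}+b_1(X_{t-1})\1_{Y_{t-1}\leq r(X_{t-1})}+b_2(X_{t-1})\1_{Y_{t-1}>r(X_{t-1})}+\varepsilon_t.
\end{equation}

\begin{prop}\label{ex1}
Assume that $b_1(X_0)$, $b_2(X_0)$ and $\varepsilon_0$ are integrable, with $\E\varepsilon_0=0$ and $\E b_2(X_0)<0<\E b_1(X_0)$. Then (\ref{tar}) satisfies {\bf B1--B3} and has a stationary solution. If moreover $f>0$ almost everywhere, all the conclusions of Corollary \ref{harris} hold.
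\end{prop}

\paragraph{Note.} For constant coefficients this is the classical condition $b_2<0<b_1$ of \citet{CPTW}. With covariates it only has to hold on average. Both slopes equal $1$, so Proposition 1 of \citet{Truquet} does not apply.

\subsection{Functional coefficient models}
Let $\phi:F\times\R^p\to\R$ and $b_0,\ldots,b_p:F\to[0,\infty)$ be measurable, and consider
\begin{equation}\label{far}
Y_t=\phi(X_{t-1},Y_{t-1},\ldots,Y_{t-p})+\varepsilon_t,\qquad\vert\phi(x,z)\vert\leq b_0(x)+\sum_{j=1}^pb_j(x)\vert z_j\vert.
\end{equation}
We view $Z_t=(Y_t,\ldots,Y_{t-p+1})$ as a MCRE on $\R^p$. Let $A(x)$ be the companion matrix with first row $(b_1(x),\ldots,b_p(x))$. We use the $\ell_1$ norm and its operator norm.

\begin{prop}\label{ex2}
Assume that $\log^+\vert\varepsilon_0\vert$ and the $\log^+b_j(X_0)$ are integrable, and that
$$\inf_{n\geq1}n^{-1}\E\log\Vert A(X_{n-1})\cdots A(X_0)\Vert<0.$$
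Then (\ref{far}) satisfies {\bf B1--B3} and has a stationary solution. If moreover $f>0$ almost everywhere, all the conclusions of Corollary \ref{harris} hold.
\end{prop}

\paragraph{Note.} This covers the two models in Section 4 of \citet{Truquet}. It removes the first moment of the noise, the local lower bound on $f$, and the mixing assumption on $X$ made there for the second model.

\section{Proofs of the results}\label{S5}
After discarding an invariant null set, almost sure statements hold along whole orbits of $\theta$. We often use Poincar\'e recurrence: almost every orbit that meets a given measurable set does so at infinitely many positive times and infinitely many negative times. In particular, if $\xi\geq0$ and $\xi(\theta^n\omega)\to0$ a.s., then $\xi=0$ a.s. Overlaps and total variation distances can be computed on a countable generating algebra, so they are jointly measurable in all parameters.

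\subsection{Stationary solutions and randomly invariant measures}
For a randomly invariant $\pi$, let
$$s_n(\omega,y)=1-\lim_{L\to\infty}\ov{\delta_yP^n_\omega}{L\pi_{\theta^n\omega}}.$$
This is the mass of the part of $\delta_yP^n_\omega$ which is singular with respect to $\pi_{\theta^n\omega}$. It is nonincreasing in $n$, and it tends to $0$ under (\ref{conv}).

\begin{lem}\label{basic}
Assume {\bf A1}.
\begin{enumerate}
\item Taking the conditional law of $Y_0$ given $X$ defines an affine bijection from the laws of stationary solutions onto the randomly invariant probability measures, up to a.s. equality.
\item If $\pi$ is randomly invariant and satisfies (\ref{conv}), it is the only such measure and it depends only on $(\omega_t)_{t<0}$.
\item If $X$ is ergodic and the stationary solution is unique, then it is ergodic. If in addition $s_n(\omega,y)\to0$ for almost all $\omega$ and all $y$, the strong law holds from every initial state.
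\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{basic}}
\begin{enumerate}
\item By (\ref{model}) and stationarity, given $X=\omega$ the process $Y$ is the Markov chain with kernels $P_{\omega_t}$ and marginals $\pi_{\theta^t\omega}$. So $\pi$ is randomly invariant and determines the law. Conversely, for a randomly invariant $\pi$, Kolmogorov's theorem provides this chain, and the resulting pair $(Y,X)$ is stationary.
\item If $\pi'$ is randomly invariant, then
$d_{TV}(\pi'_{\theta^n\omega},\pi_{\theta^n\omega})\leq\int\pi'_\omega(dy)\,d_{TV}(\delta_yP^n_\omega,\pi_{\theta^n\omega})\to0$,
so $\pi'=\pi$ a.s. By stationarity, $\E\,d_{TV}(\delta_yP^n_{\theta^{-n}\omega},\pi_\omega)\to0$ for fixed $y$. Thus $\pi$ is a limit in probability of functions of $(\omega_t)_{t<0}$.
\item Let $J$ be a shift-invariant event for $(Y,X)$, of positive probability. For each $t$, it agrees a.s. with an event of $\sigma((Y_s,X_s):s<t)$. Conditioning on $J$ therefore preserves (\ref{model}), as well as stationarity. The conditional law of $X$ is invariant and absolutely continuous with respect to $\P$, hence equal to $\P$. By uniqueness, $J$ has probability $1$.

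Now let $u(\omega,y)$ be the probability, given $X=\omega$, that the averages of $\psi$ along $Y^y$ fail to converge to the stationary mean. This event is shift-invariant, so $u(\omega,y)=\int P^n_\omega(y,dz)u(\theta^n\omega,z)$. By Birkhoff's theorem, $u(\omega,\cdot)$ vanishes $\pi_\omega$-a.e. for almost all $\omega$. Hence $u(\omega,y)\leq s_n(\omega,y)\to0$. $\square$
\end{enumerate}

\subsection{Control of the environment}
In this subsection and the next one we assume {\bf A1--A4}. By recurrence, $W_t<R(X_t)$ for infinitely many negative $t$, and the recursion for $W$ shows that all the $W_t$ are finite. We measure the drift function in units of $W$. Set
$$U_\omega=\frac{V}{W_0(\omega)},\qquad a=\frac{\lambda(X_0)W_0}{W_1}=1-\frac{b(X_0)}{W_1}\in[0,1),\qquad a_n=\prod_{k=0}^{n-1}a\circ\theta^k.$$
Then {\bf A2} becomes $P_{\omega_0}U_{\theta\omega}\leq a(\omega)U_\omega+1-a(\omega)$, and so
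\begin{equation}\label{norm}
P^n_\omega U_{\theta^n\omega}\leq a_n(\omega)U_\omega+1-a_n(\omega).
\end{equation}
The new coefficient $a$ is always less than $1$. Recurrence, applied to the sets $\{a\leq1-1/j\}$, shows that $a_n(\omega)$ and $a_n(\theta^{-n}\omega)$ tend to $0$ a.s.

\begin{lem}\label{good}
There are measurable sets $G_1\subset G_2\subset\cdots$, whose union has probability $1$, with the following property. If $\omega\in G_L$ and $k\geq L$, then $a_k(\omega)\leq1/2$ and
$$d_{TV}(\delta_yP^k_\omega,\delta_{y'}P^k_\omega)\leq1-1/L\quad\mbox{whenever }U_\omega(y)\vee U_\omega(y')\leq8.$$
\end{lem}

\paragraph{Proof of Lemma \ref{good}}
Let $r_n=R(X_n)/W_n$. By {\bf A4} and recurrence, $\limsup_nr_n>1$ a.s. Hence there is a first $n=n(\omega)$ with $a_n\leq1/2$ and $1+8a_n<r_n$. If $U_\omega(y)\leq8$, then (\ref{norm}) and Markov's inequality give
$$P^n_\omega\left(y,\{V\geq R(\omega_n)\}\right)=P^n_\omega\left(y,\{U_{\theta^n\omega}\geq r_n\}\right)\leq(1+8a_n)/r_n<1.$$
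By {\bf A3}, $\delta_yP^{n+1}_\omega\geq\zeta(\omega)\nu(\omega_n,\cdot)$, where $\zeta=\eta(\omega_n)\left(1-(1+8a_n)/r_n\right)>0$. Both $a_k$ and the total variation distance are nonincreasing in $k$, so we may take $G_L=\{n(\omega)<L,\ \zeta(\omega)\geq1/L\}$. $\square$

\subsection{Contraction of the forward and backward iterations}
The next proof uses the weighted norm argument of \citet{HM}, which was brought to random environments in \citep{GR1}. As in \citep{Truquet}, we only look at a subsequence of favourable times.

\begin{prop}\label{contr}
There are a random variable $H<\infty$ and an $\I$-measurable $\kappa<1$ such that, almost surely, for all $n$, all probability measures $\alpha,\alpha'$ and $\omega'\in\{\omega,\theta^{-n}\omega\}$,
$$d_{TV}\left(\alpha P^n_{\omega'},\alpha'P^n_{\omega'}\right)\leq H(\omega)\kappa(\omega)^n\left(2+\alpha U_{\omega'}+\alpha'U_{\omega'}\right).$$
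\end{prop}

\paragraph{Proof of Proposition \ref{contr}}
Fix $L$ and set $\beta=1/(2L)$, $q=1-1/(2L+4)$ and $\Vert\mu\Vert_\omega=\int(1+\beta U_\omega)\,d\vert\mu\vert$. Let $\omega\in G_L$, $k\geq L$ and $u=U_\omega(y)+U_\omega(y')$. By (\ref{norm}),
$$\Vert(\delta_y-\delta_{y'})P^k_\omega\Vert_{\theta^k\omega}\leq2\,d_{TV}(\delta_yP^k_\omega,\delta_{y'}P^k_\omega)+\beta(u/2+2).$$
If $u\geq8$, the right side is at most $2+3\beta u/4\leq q(2+\beta u)$. If $u<8$, Lemma \ref{good} bounds it by $2-2\beta+\beta u/2\leq(1-\beta)(2+\beta u)\leq q(2+\beta u)$. Let $\mu\neq0$ be a signed measure with $\mu(E)=0$. Integrating the bound against $\mu^+(dy)\mu^-(dy')/\mu^+(E)$ gives
$$\Vert\mu P^k_\omega\Vert_{\theta^k\omega}\leq q\Vert\mu\Vert_\omega.$$
For arbitrary $\omega$ and $k$, (\ref{norm}) gives the same inequality with $2$ in place of $q$.

Let $M_n(\omega)$ be the number of $t\in[0,n)$ with $\theta^t\omega\in G_L$. Keep the first of these times and then every $L$-th one. They cut $[0,n]$ into an initial piece, a final piece, and at least $M_n/L-1$ blocks which start in $G_L$ and have length at least $L$. Hence $\Vert\mu P^n_\omega\Vert_{\theta^n\omega}\leq4q^{M_n/L-1}\Vert\mu\Vert_\omega$. Since $q\geq1/2$,
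$$d_{TV}(\alpha P^n_\omega,\alpha'P^n_\omega)\leq4q^{M_n(\omega)/L}\left(2+\alpha U_\omega+\alpha'U_\omega\right).$$
This holds for every $L$. Take the least $L$ for which $\rho:=\P(G_L\vert\I)>0$, which is a.s. finite and $\I$-measurable. By Birkhoff's theorem, both $M_n(\omega)/n$ and $M_n(\theta^{-n}\omega)/n$ tend to $\rho$. The claim follows with $\kappa=q^{\rho/(2L)}$. $\square$

\subsection{Proof of Theorem \ref{main}}
\begin{enumerate}
\item Fix $z\in E$. Almost surely $a_n(\theta^{-n}\omega)\to0$, while $W_{-n}$ does not tend to $0$. So there is a first $n$ with $a_n(\theta^{-n}\omega)U_{\theta^{-n}\omega}(z)\leq1$. For this $n$, the measure $\mu_\omega=\delta_zP^n_{\theta^{-n}\omega}$ satisfies $\mu_\omega U_\omega\leq2$ by (\ref{norm}).

Now put $\pi^{(n)}_\omega=\mu_{\theta^{-n}\omega}P^n_{\theta^{-n}\omega}$ for all $n$. Then $\pi^{(n)}_\omega U_\omega\leq1+a_n(\theta^{-n}\omega)\leq2$. For $k\geq n$ we have $\pi^{(k)}_\omega=\pi^{(k-n)}_{\theta^{-n}\omega}P^n_{\theta^{-n}\omega}$, so Proposition \ref{contr} gives $d_{TV}(\pi^{(k)}_\omega,\pi^{(n)}_\omega)\leq6H\kappa^n$. Let $\pi_\omega$ be the limit in total variation. It is randomly invariant because $\pi^{(n)}_\omega P_{\omega_0}=\pi^{(n+1)}_{\theta\omega}$. Truncating $U_\omega$ and passing to the limit gives $\pi_\omega U_\omega\leq1$, that is, $\pi_\omega V\leq W_0$.

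Proposition \ref{contr} with $\alpha=\delta_y$ and $\alpha'=\pi_{\omega'}$ yields (\ref{fw}) and (\ref{bw}). The remaining claims follow from Lemma \ref{basic}.

\item Let $V(v,i)=v$, and write $\lambda,b,R$ for their values at $x$. If $v\geq R$, the kernel $P_x$ sends $(v,i)$ to $(\lambda v+b,i)$. If $v<R$, it sends $(v,i)$ to $(\lambda R+b,1)$ with probability $\eta=b/(2\lambda R+2b)$, and to $(\lambda v+b/2,i)$ otherwise. Then {\bf A2} and {\bf A3} hold.

Suppose that a randomly invariant $\pi$ exists. The corresponding solution satisfies $V(Y_{t+1})\geq\lambda(X_t)V(Y_t)+b(X_t)/2$, so $W_0\leq2V(Y_0)<\infty$ a.s. The invariant set $I=\{W_t\geq R(X_t)\mbox{ for all }t\}$ has positive probability because {\bf A4} fails. On $I$, the kernel $P_{X_t}$ sends $(W_t,i)$ to $(W_{t+1},i)$. Replacing $\pi$ on $I$ by the Dirac mass at $(W_0,1)$, or at $(W_0,2)$, gives two distinct randomly invariant measures. $\square$
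\end{enumerate}

\subsection{Existence and absorption}
From now on only {\bf A1} is in force. For a Markov kernel $Q$ and probability measures $\mu,\nu,\mu_1,\ldots,\mu_r$, the definition of the overlap gives $\ov{\mu Q}{\nu Q}\geq\ov{\mu}{\nu}$, and
\begin{equation}\label{sing}
\sum_{i=1}^r\ov{\mu_i}{\nu}\leq1\quad\mbox{if the $\mu_i$ are mutually singular.}
\end{equation}
It also gives
\begin{equation}\label{concave}
\ov{\alpha Q}{\nu}\geq\int\alpha(dy)\ov{\delta_yQ}{\nu}\quad\mbox{if }\alpha(E)\leq1.
\end{equation}
By Fatou's lemma, if $\alpha(E)\leq1$ and (\ref{over}) holds at $\omega$ for $\alpha$-almost all $y$, then
\begin{equation}\label{overint}
\liminf_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\ov{\alpha P^k_\omega}{\nu_{\theta^k\omega}}\geq c(\omega)\alpha(E).
\end{equation}

Define a Markov kernel on $\Omega\times E$ by $K\psi(\omega,y)=\int\psi(\theta\omega,z)P_{\omega_0}(y,dz)$. For a random measure $\mu$, let $\widehat\mu(d\omega,dy)=\P(d\omega)\mu_\omega(dy)$. Then $\ov{\widehat\mu K^k}{\widehat\nu}=\E\ov{\mu_\omega P^k_\omega}{\nu_{\theta^k\omega}}$. We write $\vert\gamma\vert$ for the mass of a positive measure $\gamma$.

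Let $\mathcal C$ be the cone of finite $K$-invariant measures whose marginal on $\Omega$ is absolutely continuous with respect to $\P$. Such a marginal is $\theta$-invariant. Every $\gamma\in\mathcal C$ can therefore be written
\begin{equation}\label{cone}
\gamma=u\,\widehat\pi,\quad\mbox{where $u\geq0$ is $\I$-measurable and $\pi_\omega P_{\omega_0}=\pi_{\theta\omega}$ a.s. on $\{u>0\}$.}
\end{equation}
The following lemma is proved in the Appendix.

\begin{lem}\label{key}
For each random probability measure $\nu$ there is a $\gamma\in\mathcal C$, possibly zero, with the following property. Let $\mu$ be a random probability measure, and let $\alpha_n$ be the part of $\widehat\mu K^n$ which is singular with respect to $\gamma$. Then $\alpha_{n+1}\leq\alpha_nK$ and $n^{-1}\sum_{k=0}^{n-1}\ov{\alpha_k}{\widehat\nu}\to0$.
\end{lem}

\paragraph{Proof of Proposition \ref{exist}}
If $\pi$ is randomly invariant, take $\mu=\nu=\pi$. If there is no such $\pi$, then $\mathcal C=\{0\}$ by (\ref{cone}) and ergodicity. In Lemma \ref{key} we then have $\alpha_n=\widehat\mu K^n$, so the upper limit vanishes for all $\mu$ and $\nu$. $\square$

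\begin{lem}\label{absorb}
Under {\bf B1}, there is a randomly invariant $\pi$ such that $s_n(\omega,y)\to0$ for almost all $\omega$ and all $y$.
\end{lem}

\paragraph{Proof of Lemma \ref{absorb}}
Apply Lemma \ref{key} with the measure $\nu$ of {\bf B1}, and let $\mu$ be arbitrary. The masses $\vert\alpha_n\vert$ decrease to some limit $\ell$. Since $\alpha_{j+k}\leq\alpha_jK^k$,
$$\ov{\alpha_{j+k}}{\widehat\nu}\geq\ov{\alpha_jK^k}{\widehat\nu}-(\vert\alpha_j\vert-\ell).$$
The marginal of $\alpha_j$ on $\Omega$ is at most $\P$, so (\ref{overint}) applies to its fibres. Averaging over $k$ and using Fatou's lemma, we obtain $\int c\,d\alpha_j\leq\vert\alpha_j\vert-\ell$, which tends to $0$. For every $\epsilon>0$ we have $\vert\alpha_j\vert\leq\P(c<\epsilon)+\epsilon^{-1}\int c\,d\alpha_j$. Hence $\ell=0$.

Write $\gamma=u\widehat\pi$ as in (\ref{cone}). Since $\vert\alpha_n\vert\geq\P(u=0)$, we have $u>0$ a.s. So $\pi$ is randomly invariant and $\widehat\pi$ is equivalent to $\gamma$. Taking $\mu_\omega=\delta_{y(\omega)}$ shows that $\E\,s_n(\omega,y(\omega))\to0$ for every measurable $y(\cdot)$.

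The Borel set $\{(\omega,y):\lim_ns_n(\omega,y)>0\}$ has a universally measurable projection on $\Omega$, and it admits a universally measurable selection over this projection. This is the Jankov--von Neumann theorem \citep[Theorems 18.1 and 21.10]{Kechris}. Modifying the selection on a null set and extending it arbitrarily, we obtain a Borel $y(\cdot)$. The previous paragraph then shows that the projection is a null set. $\square$

\subsection{A zero-one law}
Let $D_\omega(y,y')$ be the limit of the nonincreasing sequence $d_{TV}(\delta_yP^n_\omega,\delta_{y'}P^n_\omega)$. It is a pseudometric in $(y,y')$. By convexity, for all probability measures $\alpha,\alpha'$,
\begin{equation}\label{convex}
\lim_{n\to\infty}d_{TV}(\alpha P^n_\omega,\alpha'P^n_\omega)\leq\iint D_\omega\,d\alpha\,d\alpha'.
\end{equation}
The next lemma is essentially the zero-two law of \citet[Section 2]{vH}. We include a short proof.

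\begin{lem}\label{zeroone}
Let $\pi$ be randomly invariant. For almost all $\omega$ and $\pi_\omega\otimes\pi_\omega$-almost all $(y,y')$, we have $D_\omega(y,y')\in\{0,1\}$. Moreover, for each $m$, the function $D_{\theta^m\omega}$ equals $D_\omega(y,y')$ almost everywhere for $\delta_yP^m_\omega\otimes\delta_{y'}P^m_\omega$.
\end{lem}

\paragraph{Proof of Lemma \ref{zeroone}}
Let $K_2$ be the kernel on $\Omega\times E^2$ which shifts $\omega$ and moves the two points independently according to $P_{\omega_0}$. It preserves $\P(d\omega)\pi_\omega(dy)\pi_\omega(dy')$. By (\ref{convex}), $D\leq K_2^mD$. Both sides have the same integral, so they are equal a.e. The conditional variance of $D$ under $K_2^m$ is then $K_2^m(D^2)-D^2$, which has integral zero. This proves the second claim.

For a point where this claim holds, write $\delta_yP^m_\omega-\delta_{y'}P^m_\omega=t_m(\alpha-\alpha')$. Here $t_m$ is the total variation distance, and $\alpha\ll\delta_yP^m_\omega$, $\alpha'\ll\delta_{y'}P^m_\omega$ are probability measures. Applying (\ref{convex}) at $\theta^m\omega$ gives $D_\omega(y,y')\leq t_mD_\omega(y,y')$. Letting $m\to\infty$, we get $D\leq D^2$. $\square$

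\subsection{Proof of Theorem \ref{general}}
\paragraph{B1 implies B3.} Take $\pi$ from Lemma \ref{absorb} and fix a typical $\omega$. If $y_1,\ldots,y_r$ are at mutual $D_\omega$-distance $1$, the measures $\delta_{y_i}P^k_\omega$ are mutually singular for every $k$. By (\ref{over}) and (\ref{sing}), $r\leq1/c(\omega)$.

Call $y$ regular if $D_\omega(y,\cdot)\in\{0,1\}$ $\pi_\omega$-a.e. By Lemma \ref{zeroone}, almost every point is regular. Choose a maximal family of regular points at mutual distance $1$, which is finite by the above. By maximality, almost every $y$ is at distance $0$ from one of them. Thus the equivalence relation $D_\omega=0$ has finitely many classes of positive $\pi_\omega$-measure, say $E^1_\omega,\ldots,E^{N(\omega)}_\omega$. They carry $\pi_\omega$ and are at mutual distance $1$. Set $\pi^j_\omega=\pi_\omega(\cdot\vert E^j_\omega)$.

The numbering can be made measurable. Indeed, the $\pi^j_\omega$ are the atoms of the image of $\pi_\omega$ under the jointly measurable map $y\mapsto\pi_\omega(\cdot\vert D_\omega(y,\cdot)=0)$. Identify the space of probability measures on $E$ with a Borel subset of $[0,1]$, and list these atoms in increasing order.

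By Lemma \ref{zeroone} with $m=1$, we have $D_{\theta\omega}=\1_{i\neq j}$ a.e. for $\pi^i_\omega P_{\omega_0}\otimes\pi^j_\omega P_{\omega_0}$. Also $\pi_{\theta\omega}=\sum_j\pi_\omega(E^j_\omega)\,\pi^j_\omega P_{\omega_0}$. So each $\pi^j_\omega P_{\omega_0}$ is carried by a single class of $\theta\omega$, different $j$ give different classes, and every class is reached. Therefore $N(\theta\omega)=N(\omega)$ and $\pi^j_\omega P_{\omega_0}=\pi^{\sigma_\omega(j)}_{\theta\omega}$ for a permutation $\sigma_\omega$.

Finally fix $y$ and $n$. The part of $\delta_yP^n_\omega$ which is absolutely continuous with respect to $\pi_{\theta^n\omega}$ is carried by the classes of $\theta^n\omega$. Let $h^n_j$ be its mass on the class that carries $\pi^j_\omega P^n_\omega$. Applying (\ref{convex}) within each class, we get
$$\lim_{k\to\infty}\ \sup_A\Big\vert\delta_yP^k_\omega(A)-\sum_jh^n_j\,\pi^j_\omega P^k_\omega(A)\Big\vert\leq s_n(\omega,y).$$
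The right side tends to $0$ as $n\to\infty$. Any limit point $h$ of $(h^n)$ is then a probability vector with the property required in {\bf B3}.

\paragraph{B3 implies B1, and the value of $c$.} Let $\overline\pi=N^{-1}\sum_j\pi^j$, which is randomly invariant. By {\bf B3} and mutual singularity,
\begin{equation}\label{limover}
\ov{\delta_yP^n_\omega}{\overline\pi_{\theta^n\omega}}\longrightarrow\sum_j\min\left(h_j(\omega,y),1/N\right)\geq1/N.
\end{equation}
So {\bf B1} holds with $c=1/N$. Conversely, for any admissible pair $(\nu,c)$, apply (\ref{overint}) to each $\pi^j_\omega$. With (\ref{sing}), this gives $Nc\leq1$.

\paragraph{Points 2 and 3 under B3.} The weights $h_j(\omega,y)=\lim_n\ov{\delta_yP^n_\omega}{\pi^j_\omega P^n_\omega}$ are measurable. Let $\pi'$ be randomly invariant, and integrate the convergence in {\bf B3} against $\pi'_\omega(dy)$. The distance from $\pi'_{\theta^n\omega}$ to the convex hull of the $\pi^j_{\theta^n\omega}$ then tends to $0$, so it vanishes a.s. by recurrence. Hence $\pi'=\sum_jw_j\pi^j$ with $w_j=\ov{\pi'}{\pi^j}$. Such a mixture is randomly invariant exactly when $w_{\sigma_\omega(j)}(\theta\omega)=w_j(\omega)$ a.s. This proves point 2 and shows that
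\begin{equation}\label{dom}
\pi'\leq N\overline\pi\quad\mbox{for every randomly invariant }\pi'.
\end{equation}

If $X$ is ergodic, $N$ is constant and the sections of a $T$-invariant set have a.s. constant cardinality. The invariant sigma-field of $T$ thus has $r\leq N$ atoms $J_1,\ldots,J_r$, with sections of cardinalities $k_1,\ldots,k_r$. The admissible weights are the convex combinations of the $\1_{J_i}/k_i$. If $r=1$, the unique randomly invariant measure is $\overline\pi$, and $s_n\to0$ by {\bf B3}. Lemma \ref{basic} completes the proof of point 3.

\paragraph{B2 implies B1.} Let $m,\eta,\nu$ be attached to $C$. Take the least $L\geq1$ for which $A=\{m\leq L,\ \eta\geq1/L,\ b\leq L\}$ satisfies $\E[b\1_{A^c}\vert\I]\leq\E[g\vert\I]/2$. It is finite and $\I$-measurable. Working on each invariant set where it is constant, we may assume that $L$ is deterministic. If $V_\omega(y)<\infty$, iterating (\ref{foster}) gives
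$$0\leq V_\omega(y)-\sum_{k=0}^{n-1}g(\theta^k\omega)+\sum_{k=0}^{n-1}b(\theta^k\omega)P^k_\omega(y,C_{\theta^k\omega}).$$
By Birkhoff's theorem,
$$\liminf_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\1_A(\theta^k\omega)P^k_\omega(y,C_{\theta^k\omega})\geq\frac{\E[g\vert\I]}{2L}.$$
Define $\nu'_{\theta^L\omega}=\nu_\omega P^{L-m(\omega)}_{\theta^{m(\omega)}\omega}$ for $\omega\in A$, and let $\nu'$ be a fixed probability measure elsewhere. For $\omega\in A$ and $z\in C_\omega$ we have $\ov{\delta_zP^L_\omega}{\nu'_{\theta^L\omega}}\geq1/L$. By (\ref{concave}),
$$\ov{\delta_yP^{k+L}_\omega}{\nu'_{\theta^{k+L}\omega}}\geq L^{-1}\1_A(\theta^k\omega)P^k_\omega(y,C_{\theta^k\omega}).$$
So (\ref{over}) holds with $\nu'$ and $c=\E[g\vert\I]/(2L^2)$ whenever $V_\omega(y)<\infty$. For a general $y$, apply (\ref{overint}) at $\theta^j\omega$ to the restriction of $\delta_yP^j_\omega$ to $\{V_{\theta^j\omega}<\infty\}$, and let $j\to\infty$.

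\paragraph{B3 implies B2.} By (\ref{limover}), the sets
$$C^m_\omega=\left\{y:\ov{\delta_yP^m_\omega}{\overline\pi_{\theta^m\omega}}\geq1/(2N)\right\}$$
increase to $E$. Let $m(\omega)$ be the least $m$ with $\overline\pi_\omega(E\setminus C^m_\omega)<1/(2N)$, and put $C_\omega=C^{m(\omega)}_\omega$. This defines a quasi-small set. Let
$$\varphi=1-2\1_C,\qquad V^{(0)}=0,\qquad V^{(n+1)}=\left(\varphi+KV^{(n)}\right)^+.$$
These bounded functions increase to a limit $V=(\varphi+KV)^+$. In particular $KV\leq V-1+2\1_C$, which is (\ref{foster}) with $g=1$ and $b=2$.

It remains to control $J=\{V=\infty\}$. Let $\gamma_0=\widehat{\overline\pi}$. The drift inequality shows that $K\1_J\leq\1_J$, and equality holds $\gamma_0$-a.e. by invariance. Hence the restriction $\gamma$ of $\gamma_0$ to $J$ belongs to $\mathcal C$. Suppose that $\gamma\neq0$. Write it as in (\ref{cone}), taking $\pi=\overline\pi$ on $\{u=0\}$. By (\ref{dom}), its fibres give mass less than $1/2$ to $E\setminus C_\omega$. Therefore $\gamma(\varphi)<0$.

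On the other hand, $\varphi=V^{(n+1)}-KV^{(n)}$ on $\{V^{(n+1)}>0\}$. As in Garsia's proof of the maximal ergodic theorem \citep{Garsia},
$$\int_{\{V^{(n+1)}>0\}}\varphi\,d\gamma\geq\gamma\left(V^{(n+1)}\right)-\gamma\left(KV^{(n)}\right)=\gamma\left(V^{(n+1)}-V^{(n)}\right)\geq0.$$
The domains of integration increase to a set containing $J$, so $\gamma(\varphi)\geq0$, a contradiction. Thus $V_\omega$ is finite $\overline\pi_\omega$-a.e. for almost all $\omega$. By {\bf B3}, $P^n_\omega(y,\{V_{\theta^n\omega}<\infty\})\to1$ for all $y$. $\square$

\subsection{Proof of Corollary \ref{harris}}
The first statement is {\bf B3} with $N=1$. It is equivalent to the second by point 1 of Theorem \ref{general}. It implies {\bf B2} by the same theorem, and it clearly implies {\bf B4}.

Conversely, assume {\bf B2}, so that {\bf B3} holds, and take a typical $\omega$ with $N(\omega)\geq2$. For each $n$ there is a set $A_n$ with $\pi^1_\omega P^n_\omega(A_n)=1$ and $\pi^2_\omega P^n_\omega(A_n)=0$. For $\pi^1_\omega$-almost all $y$ and $\pi^2_\omega$-almost all $y'$, we get $P^n_\omega(y,A_n)=1$ and $P^n_\omega(y',A_n)=0$ for all $n$. So {\bf B4} forces $N=1$ a.s. The last assertions follow from Lemma \ref{basic}. $\square$

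\subsection{Proof of Proposition \ref{ex1}}
We begin with an observation valid for every model of the form (\ref{far}), hence also for (\ref{tar}): for any finite random variable $M$, the set $\{(\omega,z):\Vert z\Vert\leq M(\omega)\}$ is quasi-small.

Choose $L\geq1$ such that $\P(\vert\varepsilon_0\vert\leq L,\ f(\varepsilon_0)\leq L)\geq1/2$. The density of $\delta_zP^p_\omega$ on $\R^p$ is a product of $p$ translates of $f$. Restrict each of the $p$ noise variables to the above event. We obtain a measure below $\delta_zP^p_\omega$, with mass at least $2^{-p}$ and density at most $L^p$. For $\Vert z\Vert\leq M(\omega)$, the growth bound in (\ref{far}) shows that it is carried by a cube $[-M'(\omega),M'(\omega)]^p$, with $M'\geq1$ measurable and independent of $z$. The overlap of $\delta_zP^p_\omega$ with the uniform law on this cube is thus at least $(4LM')^{-p}$, which proves the observation.

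If $f>0$ a.e., then $\delta_zP^p_\omega$ is equivalent to Lebesgue measure and {\bf B4} holds. For both propositions, it is therefore enough to find a drift in $k$ steps towards such a set, as in Note 2 of Section \ref{S3}.

For (\ref{tar}), take $V(y)=\vert y\vert$. Let $\Sigma_i=\sum_{t=0}^{k-1}b_i(X_t)$ and $g=\min(\Sigma_1,-\Sigma_2)-1$. By the ergodic theorem in $L^1$, we can fix $k$ with $\E g>0$. Put
$$\Gamma=\sum_{t=0}^{k-1}\left(\vert b_1(X_t)\vert+\vert b_2(X_t)\vert+\vert\varepsilon_{t+1}\vert\right),\qquad\overline r=\max_{0\leq t<k}\vert r(X_t)\vert.$$
We always have $\vert Y^y_t-y\vert\leq\Gamma$ for $t\leq k$. If $\vert y\vert>\Gamma+\overline r$, the path stays on one side of $0$ and of the thresholds. Then $\vert Y^y_k\vert-\vert y\vert$ equals $\Sigma_2+\sum_{t=1}^k\varepsilon_t$ if $y>0$, and $-\Sigma_1-\sum_{t=1}^k\varepsilon_t$ if $y<0$. Hence
$$P^k_\omega V(y)-V(y)\leq-g-1+2\,\E\left[\Gamma\1_{\Gamma+\overline r\geq\vert y\vert}\,\vert\,X\right].$$
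Let $M(\omega)$ be the least integer with $2\E[\Gamma\1_{\Gamma+\overline r\geq M}\vert X]\leq1$. The drift holds with $C=\{\vert y\vert\leq M(\omega)\}$ and the integrable variable $b=\E[\Gamma\vert X]+\vert g\vert$. $\square$

\subsection{Proof of Proposition \ref{ex2}}
Fix $k$ such that $\Lambda=\Vert A(X_{k-1})\cdots A(X_0)\Vert$ satisfies $\E\log\Lambda<0$. Componentwise,
$$\vert Z_t\vert\leq A(X_{t-1})\vert Z_{t-1}\vert+\left(b_0(X_{t-1})+\vert\varepsilon_t\vert,0,\ldots,0\right)'.$$
Starting from $Z_0=z$, we get $\Vert Z_k\Vert\leq\Lambda\Vert z\Vert+B$, where $B\geq0$ does not depend on $z$ and $\E\log^+B<\infty$. For $V(z)=\log(1+\Vert z\Vert)$, all the functions $P^i_\omega V$ are finite, and
$$V(Z_k)-V(z)\leq\log\left(\Lambda+\frac{1+B}{1+\Vert z\Vert}\right).$$
For $M\geq1$, the variable $g_M=-\E[\log(\Lambda+(1+B)/M)\vert X]$ is integrable. As $M\to\infty$, $\E g_M$ increases to $-\E\log\Lambda>0$. For large $M$, the drift in $k$ steps holds with $g=g_M$, $b=g_M-g_1$ and $C=\{\Vert z\Vert\leq M\}$. We conclude as in the previous subsection. $\square$

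\section{Appendix: proof of Lemma \ref{key}}
We extract the countably additive part of a finitely additive limit, following \citet{YH}.

\paragraph{Choice of $\gamma$.} For $\gamma'\in\mathcal C$, let $\Phi(\gamma')$ be the mass of the part of $\widehat\nu$ which is absolutely continuous with respect to $\gamma'$. Take a maximizing sequence $(\gamma_i)_{i\geq1}$ with $\vert\gamma_i\vert\leq1$, and set $\gamma=\sum_i2^{-i}\gamma_i$. Then $\gamma$ maximizes $\Phi$. Let $\nu_s$ be the part of $\widehat\nu$ which is singular with respect to $\gamma$. It is singular with respect to every $\gamma'\in\mathcal C$, since otherwise $\Phi(\gamma+\gamma')>\Phi(\gamma)$.

\paragraph{The singular parts.} The kernel $K$ preserves absolute continuity with respect to $\gamma$. So $\alpha_{n+1}$ is the singular part of $\alpha_nK$, and $\alpha_{n+1}\leq\alpha_nK$. The masses of the differences $\alpha_nK-\alpha_{n+1}$ sum to at most $1$. Moreover $\alpha_k\wedge\widehat\nu\leq\nu_s$, because the left side is below $\widehat\nu$ and singular with respect to $\gamma$.

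\paragraph{Conclusion.} Suppose that $n_i^{-1}\sum_{k<n_i}\ov{\alpha_k}{\widehat\nu}\to\epsilon>0$ along some $n_i\to\infty$. Let ${\rm Lim}$ be the limit along a free ultrafilter. For bounded measurable $\psi$ on $\Omega\times E$, set
$$\mathcal L(\psi)=\mathop{\rm Lim}_i\frac1{n_i}\sum_{k<n_i}\alpha_k(\psi),\qquad\rho(\psi)=\mathop{\rm Lim}_i\frac1{n_i}\sum_{k<n_i}(\alpha_k\wedge\widehat\nu)(\psi).$$
Both are positive linear functionals, $\rho\leq\mathcal L$, and $\mathcal L(K\psi)=\mathcal L(\psi)$ by the previous paragraph. Since $\rho\leq\nu_s$, the functional $\rho$ is a countably additive measure, of mass $\epsilon$.

Let $\mathcal M$ be the set of measures $\gamma'$ such that $\gamma'(\psi)\leq\mathcal L(\psi)$ for all bounded measurable $\psi\geq0$. It is closed under increasing limits. It is also closed under finite suprema, because $(\gamma'\vee\gamma'')(\psi)=\gamma'(\psi\1_A)+\gamma''(\psi\1_{A^c})$ for a suitable set $A$. The supremum of a sequence in $\mathcal M$ whose masses tend to $\sup_{\gamma'\in\mathcal M}\vert\gamma'\vert$ is therefore the largest element $\gamma^*$ of $\mathcal M$. In particular $\gamma^*\geq\rho$.

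For $\psi\geq0$ we have $\gamma^*(K\psi)\leq\mathcal L(K\psi)=\mathcal L(\psi)$. So $\gamma^*K\in\mathcal M$ and $\gamma^*K\leq\gamma^*$. The two measures have the same mass, hence are equal. Also $\gamma^*(A\times E)\leq\mathcal L(\1_{A\times E})\leq\P(A)$, so $\gamma^*\in\mathcal C$. But the nonzero measure $\rho$ lies below both $\gamma^*$ and $\nu_s$, which contradicts the choice of $\gamma$. $\square$

\end{document}
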